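\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\tilde{\rho}}
\newcommand{\tu}{\tilde{u}}

\begin{document}

\title{\bf Inflow Problem for the Three-dimensional Compressible Navier-Stokes
Equations with Initial Data of Arbitrary Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an isentropic viscous gas which enters a half space with prescribed density
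and velocity. In one space dimension, Matsumura and Nishihara proved that boundary layer
solutions and their superpositions with rarefaction waves are stable under small
perturbations. Fan, Liu, Wang and Zhao admitted large density oscillations, provided
the energy is small or the inflow is fast. We prove that in three dimensions, for every
adiabatic exponent $\gamma>3/2$, such planar waves attract all finite energy weak
solutions. The data may be arbitrarily large and may contain vacuum. The increasing
boundary layer may have any strength if the second viscosity coefficient is nonpositive,
as it is for a monatomic gas. For transversally periodic flows, the layer may be followed
by rarefaction waves of any strength. Decreasing layers are treated when their strength
is small in terms of the initial energy. The main step is a correction of the relative
energy whose dissipation is bounded below by a coercive quadratic form in the velocity
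and in $\rho^{3/4}$.

\bigbreak
\noindent{\bf Keywords}: Compressible Navier-Stokes equations; Inflow problem; Planar
boundary layer; Planar rarefaction wave; Weak solutions; Large data; Hardy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\R_+\times\Sigma$, where $\Sigma$ is $\R^2$ or a flat torus $\mathbb{T}^2$
with arbitrary periods, and write $x=(x_1,x')$. We consider the inflow problem
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\[1mm]
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p(\rho)
 =\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu,\\[1mm]
(\rho,\bu)|_{x_1=0}=(\rho_-,u_-\be),\qquad u_->0,\\[1mm]
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0)\to(\rho_+,u_+\be)\quad\text{as }x_1\to+\infty .
\end{cases}
\end{equation}
Here $\rho_\pm>0$ and $u_\pm$ are constants, and throughout the paper
\[
p(\rho)=\rho^\gamma,\quad \gamma>\tfrac32,\qquad \mu>0,\quad 2\mu+3\lambda\ge0,\qquad
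\nu:=2\mu+\lambda,\quad j:=\rho_-u_- .
\]
This range of $\gamma$ is that of the theory of weak solutions developed in
\cite{Lions,FNP}.

A planar state is a pair $W=(\rho,u)$ with $\rho>0$. It is subsonic, transonic or
supersonic according as $|u|$ is less than, equal to or greater than
$c(\rho)=\sqrt{p'(\rho)}$. For subsonic $W_-=(\rho_-,u_-)$, the two boundary layer
curves are
\[
BL_+(W_-)=\{(j/u,u);\ u_-<u\le c(j/u)\},\qquad
BL_-(W_-)=\{(j/u,u);\ 0<u<u_-\}.
\]
The rarefaction curves issuing from a state $\hat W=(\hat\rho,\hat u)$ are
\[
R_i(\hat W)=\Big\{(\rho,u);\ u-\hat u=(-1)^i\tfrac{2}{\gamma-1}
\big(c(\rho)-c(\hat\rho)\big)>0\Big\},\qquad i=1,2.
\]

Matsumura \cite{M} listed the asymptotic states that one expects for the
one-dimensional problem. The work closest to ours is the following.
\begin{itemize}
\item For small perturbations in one dimension, Matsumura and Nishihara \cite{MN01}
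treated boundary layers and their superpositions with rarefaction waves, and Shi
\cite{Shi} treated supersonic rarefaction waves. Patterns containing a viscous shock
were studied in \cite{HMS,HKKKO} and, for a heat-conducting gas, in \cite{HKLO}.
\item Fan, Liu, Wang and Zhao \cite{FLWZ} asked whether the stability of the layer and
of the rarefaction wave survives large perturbations. They allowed large oscillations of
the density, but required a small $L^2$ norm for the layer and a large $u_-$ for the
rarefaction wave. On the whole line, large perturbations were handled in \cite{MN92} for
rarefaction waves and recently in \cite{ZZ,MY} for shocks. These arguments use the
Lagrangian mass coordinate and are one-dimensional.
\item In several dimensions, stability under small smooth perturbations was proved
for planar outflow layers by Kagei and Kawashima \cite{KK}, and for planar rarefaction
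waves by Li, Wang and Wang \cite{LWW}. Large weak solutions are known to converge to
static states \cite{FP} and, in bounded domains with inflow and outflow, to equilibria
whose velocity is a rigid motion \cite{BFN}.
\end{itemize}

We take up the question of \cite{FLWZ} in three dimensions and for data of arbitrary
energy. Two situations are considered.
\begin{itemize}
\item[{\bf Case I:}] $W_-$ is subsonic and $W_+\in BL_+(W_-)\cup BL_-(W_-)$. We put
$W_b:=W_+$. The expected limit is a boundary layer solution.
\item[{\bf Case II:}] There is a chain of states $W_-,W_b,W_*,W_+$ such that
\begin{itemize}
\item[(a)] $W_b=W_-$, or $W_-$ is subsonic and $W_b\in BL_+(W_-)$;
\item[(b)] $W_*=W_b$, or $u_b\ge c(\rho_b)$ and $W_*\in R_1(W_b)$;
\item[(c)] $W_+=W_*$, or $W_+\in R_2(W_*)$.
\end{itemize}
The expected limit consists of an increasing layer and up to two rarefaction waves.
These are the patterns of \cite{M} in which the gas is nowhere compressed.
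\end{itemize}
Theorems 1--3 below show that every weak solution tends to the expected limit, under a
condition on the layer which is void for increasing layers when $\lambda\le0$. To our
knowledge, no large data stability result was available for an inflow layer in more than
one dimension.

Section 2 describes the waves and states the theorems. The boundary layer is treated in
Section 3, and the rarefaction waves are added in Section 4.\\

\noindent\emph{Notations.} $C$ denotes positive constants that depend neither on time
nor on the solution, unless this is indicated. We write $A\lesssim B$ for $A\le CB$, and
$\|\cdot\|$ for the norm of $L^2(\Omega)$. An integral without a domain is taken over
$\Omega$. For planar functions, a prime or a subscript $x$ denotes $\partial_{x_1}$. We
set $\Omega_a=\{x\in\Omega;\ \operatorname{dist}(x,a)<1\}$,
$H(\rho)=\rho^\gamma/(\gamma-1)$ and $f(\rho|\tr)=f(\rho)-f(\tr)-f'(\tr)(\rho-\tr)$.

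\section{Preliminaries and Main Results}

\subsection{Boundary Layer Solution}

The layer $(R,U)(x_1)$ joining $W_-$ to $W_b$ is the planar stationary solution given by
\begin{equation}\label{BL}
RU=j,\qquad jU'+p(R)'=\nu U'',\qquad U(0)=u_-,\quad U(\infty)=u_b .
\end{equation}
Its strength is $\delta:=|u_b-u_-|/u_-$. If $W_b=W_-$, we call the layer trivial and take
$(R,U)\equiv W_-$. Existence and decay of the layer are known \cite{MN01}. We also need
the inequalities \eqref{shape}, which are uniform in the strength.

\begin{Lemma}\label{Llayer}
Let $W_-$ be subsonic.
\begin{itemize}
\item[(i)] If $W_b\in BL_+(W_-)$, then $U'>0>U''$. The positive functions
\begin{equation}\label{defB}
\omega=-\nu UU'',\qquad B=\frac1U\int_{x_1}^\infty\omega(s)\,ds,\qquad
\vartheta=\frac{\nu U'^2}{\omega},\qquad \kappa=\frac{B}{\nu U'}
\end{equation}
satisfy
\begin{equation}\label{shape}
\omega\le\gamma R^\gamma U',\qquad \vartheta\le\min\{\tfrac23,\delta\},\qquad
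\kappa\le\min\{3,1+\delta\},\qquad B\le3R^\gamma,
\end{equation}
and
\begin{equation}\label{decay}
|(R,U)-W_b|\lesssim(1+x_1)^{-1},\qquad |(R',U',U'',B,B')|\lesssim(1+x_1)^{-2}.
\end{equation}
\item[(ii)] If $W_b\in BL_-(W_-)$ and $\delta\le\frac12$, then $\rho_-\le R\le2\rho_-$ and
$|U'|+|U''|\le C\delta e^{-kx_1}$, where $C,k>0$ do not depend on $\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $G(s)=\gamma j^\gamma s^{-\gamma-1}-j$ is decreasing, and it is positive
exactly when $(j/s,s)$ is subsonic. Problem \eqref{BL} is equivalent to
\[
\nu U'=F(U):=\int_U^{u_b}G(s)\,ds,\qquad U(0)=u_- .
\]
In (i), $F$ and $G$ are positive on $[u_-,u_b)$, and
$\omega=UG(U)U'\le\gamma R^\gamma U'$. Since both $G(s)$ and $s^{\gamma+1}G(s)$ decrease,
\[
F(U)\le(u_b-U)G(U),\qquad F(U)\le\gamma^{-1}UG(U)\le R^\gamma .
\]
This gives the bounds on $\vartheta=F/(UG)$. Next,
\[
BU=\int_U^{u_b}sG(s)\,ds=UF(U)+\int_U^{u_b}F(s)\,ds\le UF(U)+\gamma^{-1}BU .
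\]
Hence $\kappa=B/F\le\gamma/(\gamma-1)\le3$ and $B\le 3R^\gamma$. The first equality also
gives $\kappa\le u_b/u_-$. If $G(u_b)>0$, then $U$ converges exponentially. If $G(u_b)=0$,
then $F(U)$ is comparable to $(u_b-U)^2$. In both cases \eqref{decay} follows.

In (ii) we have $\nu U'\le-G(u_-)(U-u_b)$, so we may take $k=G(u_-)/\nu$.
\end{proof}

By a \emph{reference state} we mean a smooth pair $(\tr,\tu)(t,x_1)$ with $\tr>0$ that
equals $W_-$ at $x_1=0$ and, locally uniformly in $t$, equals $(R,U)+W_+-W_b$ for large
$x_1$. When $\Sigma=\R^2$ we consider only Case I, with $(R,U)$ as the only reference
state. Put
\begin{gather*}
\psi=\bu-\tu\be,\qquad \cH=H(\rho|\tr),\qquad
\E(t)=\int\Big(\frac12\rho|\psi|^2+\cH\Big),\\
\cS(\psi)=\mu\|\nabla\psi\|^2+(\mu+\lambda)\|\dv\psi\|^2,\\
f_1=\tr_t+(\tr\tu)_x,\qquad f_2=\tu_t+\tu\tu_x+H''(\tr)\tr_x .
\end{gather*}
The only assumptions on the data are $\rho_0\ge0$ and $\E(0)<\infty$. For
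$\Sigma=\mathbb{T}^2$, the latter means that
$\rho_0|\bu_0-u_+\be|^2+H(\rho_0|\rho_+)$ is integrable.

\begin{Definition}\label{Dweak}
A pair $(\rho,\bu)$ with $\rho\ge0$ is a \emph{weak solution} of \eqref{NS} if the
following hold for every reference state and every $T>0$.
\begin{itemize}
\item[(i)] $\E\in L^\infty(0,T)$, $\psi\in L^2(0,T;H^1_0(\Omega))$,
$\rho\in C([0,T];L^1_{loc}(\overline\Omega))$ and $\rho(0)=\rho_0$.
\item[(ii)] The momentum equation holds in the sense of distributions, with initial value
$\rho_0\bu_0$.
\item[(iii)] Let $b(z)=z$, or let $b\in C^1[0,\infty)$ have compactly supported
derivative. For all $\eta\in C^1_c([0,\infty)\times\overline\Omega)$ and $t>0$,
\begin{multline}\label{renorm}
\Big[\int b(\rho)\eta\Big]_0^t=\int_0^t\!\!\int\Big\{b(\rho)(\eta_t+\bu\cdot\nabla\eta)
-\big(\rho b'(\rho)-b(\rho)\big)\eta\dv\bu\Big\}\\
+b(\rho_-)u_-\int_0^t\!\!\int_{\partial\Omega}\eta .
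\end{multline}
\item[(iv)] For almost every $t>0$,
\begin{multline}\label{REI}
\E(t)+\int_0^t\cS(\psi)+\int_0^t\!\!\int\tu_x\big(\rho\psi_1^2+p(\rho|\tr)\big)\\
\le\E(0)+\int_0^t\!\!\int\Big\{(\nu\tu_{xx}-\rho f_2)\psi_1-(\rho-\tr)H''(\tr)f_1\Big\}.
\end{multline}
\end{itemize}
\end{Definition}

\begin{Remark}
This is the usual class of renormalized finite energy solutions, with the energy
inequality written in the relative form of \cite{FJN}. On bounded domains with inflow and
outflow, such solutions were constructed for $\gamma>3/2$ in \cite{CJN,KN}. The standard
passage to unbounded domains is by exhaustion, see \cite[Chapter 7]{NS}. We do not carry
out that construction here. Our theorems concern every solution in the sense of
Definition \ref{Dweak}, however it is obtained.
\end{Remark}

We say that $(\rho,\bu)$ \emph{converges to} a planar wave $(\bar\rho,\bar u)(t,x_1)$ if
\begin{equation}\label{conv}
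\begin{gathered}
\lim_{t\to\infty}\ \sup_{a\in\Omega}\|(\rho-\bar\rho)(t)\|_{L^q(\Omega_a)}=0
\qquad\text{for all }1\le q<\gamma,\\
\lim_{t\to\infty}\int_t^{t+1}\Big(\|\nabla(\bu-\bar u\be)\|^2
+\|\bu-\bar u\be\|_{L^6(\Omega)}^2\Big)ds=0 .
\end{gathered}
\end{equation}

Our first result concerns the increasing layer.

\begin{Theorem}\label{T1}
Let $\Sigma=\R^2$ or $\mathbb{T}^2$, let $W_-$ be subsonic, and let $W_+\in BL_+(W_-)$.
Suppose that
\begin{equation}\label{hyp}
\lambda\le0\qquad\text{or}\qquad\delta\le\frac{2\mu}{3\nu}.
\end{equation}
Then every weak solution of \eqref{NS} converges to $(R,U)$. Moreover, with $(R,U)$ as
reference state,
\begin{equation}\label{est1}
\E(t)+c_0\int_0^t\|\nabla\psi\|^2\,ds\le C_0\,\E(0)\qquad\text{for a.e. }t>0,
\end{equation}
where $c_0>0$ depends only on $\mu$ and $\lambda$, and $C_0$ depends only on $\gamma$.
\end{Theorem}

\begin{Remark}
Two points deserve mention.
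\begin{itemize}
\item For a monatomic gas, $\gamma=5/3$ and $\lambda=-2\mu/3$. Theorem \ref{T1} then
applies to every increasing layer, including the degenerate one with transonic end state.
\item Neither \eqref{hyp} nor the constants in \eqref{est1} involve the initial data or
the periods of the torus. The constants are also independent of the layer.
\end{itemize}
\end{Remark}

For the decreasing layer the energy is still arbitrary, but it limits the strength.

\begin{Theorem}\label{T2}
Let $\Sigma=\R^2$ or $\mathbb{T}^2$, let $W_-$ be subsonic, and let $E_0>0$. There is
$\delta_0>0$ such that, if $W_+\in BL_-(W_-)$ and $\delta\le\delta_0$, every weak solution
whose initial energy relative to $(R,U)$ is at most $E_0$ converges to $(R,U)$.
\end{Theorem}

\subsection{Rarefaction wave}

In Case II, let $W^r(x_1/t)$ be the self-similar solution of the Euler equations
\[
W_t+A(W)W_x=0,\qquad A(W)=\begin{pmatrix}u&\rho\\ H''(\rho)&u\end{pmatrix},
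\]
which joins $W_b$ to $W_+$ through the rarefaction waves in (b) and (c). The function
$W^r(\xi)$ is Lipschitz continuous, its velocity component is nondecreasing, and
$(A(W^r)-\xi)\,dW^r/d\xi=0$. The fans have at most four edges $\xi_l$, all nonnegative,
and $W^r$ is smooth up to these edges from either side.

\begin{Theorem}\label{T3}
Let $\Sigma=\mathbb{T}^2$, let $W_\pm$ be as in Case II, and suppose \eqref{hyp}. Then
every weak solution of \eqref{NS} converges to
\[
(\bar\rho,\bar u)(t,x_1)=(R,U)(x_1)+W^r(x_1/t)-W_b .
\]
\end{Theorem}

\begin{Remark}
The rarefaction waves have arbitrary strength. If the inflow is supersonic, then
$\delta=0$ and \eqref{hyp} holds for all viscosities, with no largeness assumption on
$u_-$.
\end{Remark}

\begin{Remark}
We do not treat shocks, strong decreasing layers, or strong increasing layers with
$\lambda>0$. For planar data the results of \cite{MN01,FLWZ} allow smaller $\gamma$ and
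give uniform convergence, whereas \eqref{conv} is stated in integral norms.
\end{Remark}

To obtain a reference state we round off the edges on the scale $\sqrt t$, which is the
scale of the viscous approximation in \cite{HN}. Fix a smooth nondecreasing function
$\theta$ with $\theta(y)=0$ for $|y|\le\frac12$ and $\theta(y)=y$ for $|y|\ge1$. Choose
$T_0\ge1$ so that any two distinct numbers among $0$ and the $\xi_l$ differ by more than
$2/\sqrt{T_0}$. With $\tau=t+T_0$, set
\[
\Xi(t,x_1)=
\begin{cases}
\xi_l+\tau^{-1/2}\theta\big((x_1-\xi_l\tau)/\sqrt\tau\big)
 &\text{if }|x_1-\xi_l\tau|\le\sqrt\tau\text{ for some }l,\\
x_1/\tau&\text{otherwise,}
\end{cases}
\]
and
\begin{equation}\label{ref}
Z=(Z_1,Z_2)=W^r(\Xi),\qquad \tilde W=(\tr,\tu)=(R,U)+Z-W_b .
\end{equation}

\begin{Lemma}\label{Lrar}
$\tilde W$ is a reference state, and $\tr$ lies between two positive constants. We have
$Z_{2,x}\ge0$, $|Z_t|+|Z_x|\lesssim\tau^{-1}$ and $\|Z_x\|^2\lesssim\tau^{-1}$. With
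\[
h:=(1+x_1)^{-1}|Z_x|+(1+x_1)^{-2}|Z-W_b|,
\]
we also have
\begin{equation}\label{err}
\|(h,\ Z_{xx},\ f_1,\ \tr f_2-\nu U'')(t)\|_{L^2\cap L^\infty}\lesssim\tau^{-5/4}.
\end{equation}
\end{Lemma}

\begin{proof}
The function $\Xi$ is smooth, nondecreasing in $x_1$, and constant near each line
$x_1=\xi_l\tau$. Thus $Z$ is smooth and $Z_{2,x}\ge0$. Moreover $Z=W_b$ for
$x_1\le\sqrt\tau/2$, $Z=W_+$ for $x_1\ge C\tau$, and $\tr\ge Z_1\ge\rho_*$. The bounds on
the first derivatives are immediate. They give $|Z-W_b|\lesssim x_1/\tau$, hence
$h\lesssim(x_1\tau)^{-1}\mathbf 1_{\{x_1\ge\sqrt\tau/2\}}$. This proves \eqref{err} for $h$.

Let $e:=Z_t+A(Z)Z_x=(\Xi_t+\Xi\,\Xi_x)\,(dW^r/d\xi)(\Xi)$. It vanishes outside the zones
$|x_1-\xi_l\tau|\le\sqrt\tau$. Inside them, with $y=(x_1-\xi_l\tau)/\sqrt\tau$,
\[
\Xi_t+\Xi\,\Xi_x=\tau^{-3/2}\big(\theta\theta'-\tfrac12\theta-\tfrac12y\theta'\big).
\]
Similarly, $Z_{xx}$ is $O(\tau^{-3/2})$ in these zones and $O(\tau^{-2})$ elsewhere. So $e$
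and $Z_{xx}$ are $O(\tau^{-5/4})$ in $L^2\cap L^\infty$. Finally, by \eqref{BL},
\[
\binom{f_1}{f_2}=\binom{0}{\nu U''/R}+e+\big(A(\tilde W)-A(R,U)\big)\binom{R'}{U'}
+\big(A(\tilde W)-A(Z)\big)Z_x .
\]
The last two terms are $O(h)$ by \eqref{decay}, and so is $(\tr/R-1)U''$.
\end{proof}

\subsection{Main Difficulties and Ideas}

From now on, $(\tr,\tu)$ is $(R,U)$ in Case I and \eqref{ref} in Case II. We use the
variables
\begin{equation}\label{vars}
r=\frac\rho\tr,\qquad m=\frac43\big(r^{3/4}-1\big),\qquad \varphi=r-1-m .
\end{equation}
As a function of $r$, $\varphi$ is convex and nonnegative, and vanishes only at $r=1$.

For an increasing layer, the right-hand side of \eqref{REI} contains
$\omega(r-1)\psi_1/U$. This term causes two difficulties.
\begin{itemize}
\item It has no sign, and it is not small when the layer is strong. In one dimension it
is avoided by comparing the two flows at equal mass coordinate \cite{MN01,FLWZ}. That
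coordinate is not available here.
\item The good pressure term grows only like $r^\gamma$. For $\gamma<2$, Young's
inequality therefore produces a superquadratic power of $\psi_1$, which viscosity does
not control when the data are large.
\end{itemize}
We deal with the first by means of the concavity of $U$, which yields a Hardy inequality
with precisely the weight $\omega/U^2$. For the second we add $\int B\varphi$ to the energy.
The weight $B$ is chosen so that the transport of $\varphi$ turns $r-1$ into $m$ in the bad
term. The same transport completes the pressure term to a square, because
\begin{equation}\label{square}
\frac23\big(r^{3/2}-1\big)-(r-1)+\varphi=\frac38m^2 .
\end{equation}
The nonlinear estimate is thereby reduced to the positivity of a quadratic form in
$(m,\psi)$, and no pointwise bound on the density is needed.

The other ingredients are known. The favourable sign of planar rarefaction waves in the
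relative energy was used in \cite{FK}. The pressure is estimated with test functions of
the kind used in \cite{Lions,FP}. For the decreasing layer we exploit the boundary
condition through a weighted estimate, in the spirit of \cite{NK,FLWZ}.

\section{Stability of the Boundary Layer Solution}

The quantity $\cH$ is comparable to $(r-1)^2$ for $r\le2$ and to $r^\gamma$ for $r\ge2$.
Since $\gamma>3/2$, it follows that
\begin{equation}\label{elem}
\begin{gathered}
\varphi+m^2\lesssim\cH,\qquad (r-1)^2\lesssim(1+\rho)\cH,\qquad
\big(\varphi+\tfrac m4\big)^2=(r-r^{3/4})^2\lesssim\rho\cH,\\
\varphi+|m|\lesssim|r-1|\lesssim\cH^{1/2}+\cH^{2/3}.
\end{gathered}
\end{equation}
We shall also use
\begin{equation}\label{GN}
\|\psi\|_{L^6}\lesssim\|\nabla\psi\|+\|\psi\|^{2/3}\|\nabla\psi\|^{1/3},\qquad
\|\psi\|\lesssim\E^{1/2}+(1+\E)\|\nabla\psi\| .
\end{equation}
For $\Sigma=\R^2$ the first bound follows from Sobolev's inequality. For
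$\Sigma=\mathbb{T}^2$, apply the one-dimensional Gagliardo--Nirenberg inequality to the
mean of $\psi$ over $\Sigma$, and the Sobolev and Poincar\'e inequalities to the rest. The
set $\{r<\frac12\}$ has measure at most $C\E$, so
$\|\psi\|^2\lesssim\E+\E^{2/3}\|\psi\|_{L^6}^2$. The second bound now follows from the first
and Young's inequality.

\subsection{Proof of Theorem 1}

We begin with the transport of $\varphi$. This lemma and Lemma \ref{Lconv} hold in both
Case I and Case II.

\begin{Lemma}\label{Ltransport}
Let $\eta\in C^1(\overline\Omega)$ be bounded together with its gradient. For $0\le s<t$,
\begin{equation}\label{transport}
\Big[\int\eta\varphi\Big]_s^t=\int_s^t\!\!\int\Big\{\varphi\,\bu\cdot\nabla\eta
+\eta\varphi\tu_x-\frac{\eta m}4\dv\psi
-\eta\Big(\varphi+\frac m4\Big)\frac{\tr_x\psi_1+f_1}{\tr}\Big\}.
\end{equation}
In Case I, if $\eta$ depends only on $x_1$, the integrand equals
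\begin{equation}\label{transport2}
(\eta U)'\varphi\Big(1+\frac{\psi_1}U\Big)
-\frac{\eta m}4\Big(\dv\psi-\frac{U'}U\psi_1\Big).
\end{equation}
\end{Lemma}

\begin{proof}
As $\rho^{3/4}\in L^\infty(0,T;L^2_{loc}(\overline\Omega))$, dominated convergence extends
\eqref{renorm} to $b(z)=z^{3/4}$. Suppose first that $\eta$ has compact support. For
$\alpha=0,\frac34,1$, take $b(z)=z^\alpha$ and the test function $\eta\tr^{-\alpha}$. This
gives the weak form of
\[
(r^\alpha)_t+\dv(r^\alpha\bu)=(1-\alpha)r^\alpha\dv\bu
-\alpha r^\alpha\Big(\frac{\tr_x\psi_1+f_1}\tr-\tu_x\Big),
\]
with boundary term $u_-\int\!\!\int_{\partial\Omega}\eta$. In the combination
$\varphi=r-\frac43r^{3/4}+\frac13$ the boundary terms cancel, and we get
\eqref{transport}. By \eqref{elem}, \eqref{err} and Definition \ref{Dweak}(i), all terms are
integrable over $(s,t)\times\Omega$ when $\eta$ and $\nabla\eta$ are merely bounded. A
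cutoff therefore removes the assumption on the support. In Case I we have $f_1=0$ and
$R'/R=-U'/U$, which gives \eqref{transport2}.
\end{proof}

The next lemma is the central estimate. For an increasing layer, define
\[
\cQ(m,\psi)=\cS(\psi)+\int\Big\{\frac38\omega m^2-\frac\omega Um\psi_1
+\frac B4m\Big(\dv\psi-\frac{U'}U\psi_1\Big)\Big\}.
\]

\begin{Lemma}\label{Lcoercive}
Under \eqref{hyp} there is $c_0=c_0(\mu,\lambda)>0$ such that
\[
\cQ(m,\psi)\ge c_0\Big(\|\nabla\psi\|^2+\int\omega m^2\Big)
\qquad\text{for all }m\in L^2(\Omega),\ \psi\in H^1_0(\Omega).
\]
\end{Lemma}

\begin{proof}
We may assume $\psi=(\psi_1,\psi_\perp)\in C_c^\infty(\Omega)$. Put
\[
a=\partial_1\psi_1,\qquad d=\nabla_{x'}\cdot\psi_\perp,\qquad y=\psi_1/U .
\]
By \eqref{defB},
\begin{equation}\label{Bid}
BU'=\kappa\vartheta\,\omega,\qquad B^2=\nu\kappa^2\vartheta\,\omega .
\end{equation}
If $g(x_1)$ is smooth and positive for $x_1>0$, an integration by parts gives Hardy's
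identity
\begin{equation}\label{Hardy}
\int a^2=\int\Big(a-\frac{g'}g\psi_1\Big)^2-\int\frac{g''}g\psi_1^2 .
\end{equation}
We claim that
\begin{equation}\label{claim}
\cQ\ge\frac3{64}\int\omega m^2 .
\end{equation}

\emph{Suppose $\lambda\le0$.} Integration by parts shows that
$\|\nabla_{x'}\psi_\perp\|\ge\|d\|$ and
$\int ad=\int\nabla_{x'}\psi_1\cdot\partial_1\psi_\perp$. Since $0<\mu+\lambda\le\mu$,
\begin{align*}
\cS(\psi)&\ge\nu\int(a^2+d^2)
+\int\Big\{\mu|\nabla_{x'}\psi_1|^2+\mu|\partial_1\psi_\perp|^2
+2(\mu+\lambda)\nabla_{x'}\psi_1\cdot\partial_1\psi_\perp\Big\}\\
&\ge\nu\int(a^2+d^2).
\end{align*}
Take $g=U^{3/2}$ in \eqref{Hardy} and put $X=a-\frac32U'y$. Then
\[
\nu\int a^2=\nu\int X^2+\int\Big(\frac32-\frac34\vartheta\Big)\omega y^2
\ge\nu\int X^2+\int\omega y^2,
\]
because $\vartheta\le\frac23$. Also $\dv\psi-U'y=X+d+\frac12U'y$, and
\[
\nu(X^2+d^2)+\frac B4m(X+d)\ge-\frac{B^2m^2}{32\nu}.
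\]
Write $\beta=\kappa\vartheta$. By \eqref{shape}, $0<\beta\le2$ and
$\kappa^2\vartheta\le3\beta$. Using \eqref{Bid}, we obtain
\begin{align*}
\cQ&\ge\int\omega\Big\{y^2-\Big(1-\frac\beta8\Big)my
+\Big(\frac38-\frac{3\beta}{32}\Big)m^2\Big\}\\
&\ge\int\omega\Big(\frac18-\frac\beta{32}-\frac{\beta^2}{256}\Big)m^2
\ge\frac3{64}\int\omega m^2 .
\end{align*}

\emph{Suppose $\delta\le2\mu/(3\nu)$.} The condition $2\mu+3\lambda\ge0$ gives
$\mu+\lambda\ge\nu/4$ and $\delta\le\frac12$. Hence $\vartheta\le\frac12$ and
$\kappa\le\frac32$. With $g=U-u_-\le\delta U$, identity \eqref{Hardy} gives
\[
\mu\int a^2\ge\frac\mu{\nu\delta}\int\omega y^2\ge\frac32\int\omega y^2 .
\]
Furthermore,
\[
\frac\nu4(\dv\psi)^2+\frac B4m\dv\psi\ge-\frac{B^2m^2}{16\nu}\ge-\frac9{128}\omega m^2 .
\]
Since $1+\kappa\vartheta/4\le19/16$, we find
\[
\cQ\ge\int\omega\Big\{\frac32y^2-\frac{19}{16}|my|+\frac{39}{128}m^2\Big\}
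\ge\frac{107}{1536}\int\omega m^2 .
\]
This proves \eqref{claim} in both cases.

Finally, $g=U$ in \eqref{Hardy} gives $\int\omega y^2\le\nu\|\nabla\psi\|^2$, while
$BU'\le2\omega$ and $B^2\le6\nu\omega$ by \eqref{Bid}. Cauchy's inequality then yields
$\cQ\ge\frac\mu2\|\nabla\psi\|^2-C(\mu,\lambda)\int\omega m^2$. A convex combination of
this bound and \eqref{claim} proves the lemma.
\end{proof}

We now show that energy and dissipation bounds imply convergence.

\begin{Lemma}\label{Lconv}
Suppose that $\E\in L^\infty(0,\infty)$ and
\[
\int_0^\infty\Big(\|\nabla\psi\|^2+\int\sigma m^2\Big)dt<\infty,
\]
where $\sigma(x_1)\ge0$ is continuous, and is positive on $[0,\infty)$ unless the layer is
trivial. Then $(\rho,\bu)$ converges to $(\tr,\tu)$.
\end{Lemma}

\begin{proof}
In this proof the constants may depend on the solution. The assertion on the velocity
follows from \eqref{GN}.

For the density, take any $t_n\to\infty$ and $a_n\in\Omega$. A subscript $n$ denotes
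translation, as in $\rho_n(t,x)=\rho(t_n+t,a_n+x)$, where $t\in I=(-1,1)$. Along a
subsequence, the first coordinate of $a_n$ tends to some $L\in[0,\infty]$. Put
$\Omega_\infty=(-L,\infty)\times\Sigma$. By Fatou's lemma, $\rho(t)$ is bounded in
$L^\gamma(\Omega_a)$ uniformly in $a$ and in all $t$. It therefore suffices to prove that,
along a further subsequence, $r_n(0,\cdot)\to1$ locally in measure on $\Omega_\infty$. We
first show that
\begin{equation}\label{measure}
r_n\to1\quad\text{locally in measure on }I\times\Omega_\infty .
\end{equation}

If the layer is nontrivial and $L<\infty$, this follows from the integrability of
$\sigma m^2$. Otherwise the first derivatives of $(\tr_n,\tu_n)$ tend to zero locally
uniformly, and we may assume that $(\tr_n,\tu_n)$ tends to a constant
$(\rho_\infty,u_\infty)$. Put $v_n=\bu_n-u_\infty\be$, $D=\partial_t+u_\infty\partial_1$ and
$\pi_n=p(\rho_n)-p(\rho_\infty)$. Then
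\begin{equation}\label{mom}
D(\rho_nv_n)+\dv(\rho_nv_n\otimes v_n)+\nabla\pi_n
=\mu\Delta v_n+(\mu+\lambda)\nabla\dv v_n .
\end{equation}
With $1/s=1/\gamma+1/3<1$, H\"older's inequality gives
\begin{equation}\label{small}
\begin{gathered}
v_n\to0\ \text{ in }L^2(I;H^1_{loc}),\qquad
\rho_nv_n\to0\ \text{ in }L^2(I;L^{6/5}_{loc}),\\
\rho_nv_n\otimes v_n\to0\ \text{ in }L^1(I;L^s_{loc}).
\end{gathered}
\end{equation}

Along a subsequence, $\pi_n$ converges weakly to a Radon measure $\pi$, and $\nabla\pi=0$.
Thus for each $\chi_0\in C_c^\infty(I)$ there is a constant $\pi_0$ with
$\langle\pi,\chi_0\zeta\rangle=\pi_0\int_{\Omega_\infty}\zeta$ for all
$\zeta\in C_c^\infty(\Omega_\infty)$. If $0\le\zeta\le1$, the bound
$|p(\rho)-p(\tr)|\lesssim\cH^{1/2}+\cH$ gives
$|\pi_0|\|\zeta\|_{L^1}\lesssim\|\zeta\|_{L^1}^{1/2}+1$. Since $\Omega_\infty$ has infinite
volume, $\pi_0=0$. Hence $\pi=0$.

Let $O\Subset\Omega_\infty$ be a small ball, regarded as a subset of $\R^3$, and let
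$\chi\in C_c^\infty(I\times O)$. Choose a nondecreasing $b\in C^1[0,\infty)$ that equals
$z-\rho_\infty$ on $[0,2\rho_\infty]$ and is constant for large $z$. Put $b_n=b(\rho_n)$ and
$V_n=\nabla\Delta^{-1}(\chi b_n)$, with $\Delta^{-1}$ taken on $\R^3$. By the
Calder\'on--Zygmund inequality, $V_n$ is bounded in $L^\infty(I;W^{1,l}(O))$ for every
finite $l$. By \eqref{renorm},
\[
DV_n=\nabla\Delta^{-1}\Big\{b_n(D\chi+v_n\cdot\nabla\chi)
-\chi\big(\rho_nb'(\rho_n)-b_n\big)\dv v_n-\dv(\chi b_nv_n)\Big\},
\]
which is bounded in $L^2(I;L^6)$. By the Aubin--Lions lemma, $\{V_n\}$ is precompact in
$C(\overline I\times\overline O)$.

We test \eqref{mom} with $\chi V_n$. This is justified by mollification, using the bounds
above and the boundedness of $\dv(\chi V_n)$. In view of \eqref{small},
\[
\int_I\!\int_O\chi^2\pi_nb_n=-\int_I\!\int_O\pi_n\nabla\chi\cdot V_n+o(1).
\]
The right-hand side tends to zero, because $\pi=0$ and $\{V_n\}$ is precompact. The product
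$\pi_nb_n$ is nonnegative, and is bounded away from zero where $|\rho_n-\rho_\infty|$ is.
This proves \eqref{measure}.

It remains to pass to the time $0$. By \eqref{measure} and the $L^\gamma$ bound, $r_n\to1$
in $L^2(I;L^{6/5}_{loc})$. Let $0\le\zeta\in C_c^\infty(\Omega_\infty)$ have support $K$.
Apply \eqref{transport} between $t_n+t$ and $t_n$, and average over $t\in(-1,0)$. With
\eqref{elem}, this gives
\[
\int_K\zeta\varphi_n(0,\cdot)\lesssim
\int_I\!\int_K\Big\{|r_n-1|(1+|\psi_n|)+|m_n||\nabla\psi_n|\Big\}\longrightarrow0 .
\]
Hence $r_n(0,\cdot)\to1$ locally in measure.
\end{proof}

\noindent\textbf{Proof of Theorem 1.}
For the reference state $(R,U)$ we have $f_1=0$ and $f_2=\nu U''/R$. The integrand on the
right of \eqref{REI} is therefore $\omega(r-1)\psi_1/U$. Add \eqref{transport} with
$\eta=B$, and use \eqref{transport2} and $(BU)'=-\omega$. Since $r-1-\varphi=m$, we get
\begin{multline}\label{sum}
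\Big[\E+\int B\varphi\Big]_0^t+\int_0^t\cS(\psi)
+\int_0^t\!\!\int\Big\{U'R^\gamma P(r)+\omega\varphi-\frac\omega Um\psi_1\\
+\frac B4m\Big(\dv\psi-\frac{U'}U\psi_1\Big)\Big\}\le0,
\end{multline}
where $P(r)=r^\gamma-1-\gamma(r-1)\ge0$ and we have dropped $U'\rho\psi_1^2$. For fixed
$r\ge0$, the quantity $(r^\gamma-1)/\gamma=\int_1^rz^{\gamma-1}dz$ is nondecreasing in
$\gamma$. So \eqref{shape} and \eqref{square} give
\begin{equation}\label{point}
U'R^\gamma P(r)+\omega\varphi
\ge\omega\Big(\frac{r^\gamma-1}\gamma-(r-1)+\varphi\Big)\ge\frac38\omega m^2 .
\end{equation}
Thus $[\E+\int B\varphi]_0^t+\int_0^t\cQ(m,\psi)\le0$. As $B\le3R^\gamma$, we have
$0\le B\varphi\le C(\gamma)\cH$. Lemma \ref{Lcoercive} now gives \eqref{est1} and
$\int_0^\infty\!\int\omega m^2<\infty$. Lemma \ref{Lconv} with $\sigma=\omega$ completes the
proof. \qed

\subsection{Proof of Theorem 2}

Assume $\delta\le\frac12$, and put $w=e^{-kx_1}$ with $k$ from Lemma \ref{Llayer}(ii). The
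constants in this subsection do not depend on $\delta$. The classical Hardy inequality gives
$\|\sqrt w\psi\|_{H^1}\lesssim\|\nabla\psi\|$. Since $\rho\lesssim1+\cH^{2/3}$, it follows
that
\begin{equation}\label{wpsi}
\int w(1+\rho)|\psi|^2\lesssim(1+\E^{2/3})\|\nabla\psi\|^2 .
\end{equation}
We need a corresponding bound for the density.

\begin{Lemma}\label{Lweight}
If $\E(0)\le K$ and $\E\le K$ a.e. on $(0,t)$, then
\[
\int_0^t\!\!\int w\cH\le C_K\Big(1+\int_0^t\|\nabla\psi\|^2\Big).
\]
\end{Lemma}

\begin{proof}
Take $\eta=w/U$ in \eqref{transport2}, so that $(\eta U)'=-kw$. By \eqref{elem} and
\eqref{wpsi}, for each $\varepsilon>0$,
\begin{equation}\label{w1}
\int_0^t\!\!\int w\varphi\le CK+\varepsilon\int_0^t\!\!\int w\cH
+C_{K,\varepsilon}\int_0^t\|\nabla\psi\|^2 .
\end{equation}
Choose $b\in C^1$ with $0\le b\le1$, $b=0$ on $[0,3\rho_-]$ and $b=1$ on
$[4\rho_-,\infty)$. Then
\begin{equation}\label{w2}
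\mathbf 1_{\{\rho\ge3\rho_-\}}\lesssim\varphi,\qquad
\cH\lesssim\varphi+\big(p(\rho)-p(R)\big)b(\rho).
\end{equation}

To estimate the last term, cover $\overline\Omega$ with bounded overlap by closed cubes
$Q\subset\overline\Omega$ of a fixed small size. Take a partition of unity $\{\zeta_Q\}$,
bounded in $C^1$, such that $\zeta_Q$ is supported in $Q$ and vanishes near the faces of $Q$
not contained in $\partial\Omega$. Let $\mathcal B$ be Bogovskii's right inverse of the
divergence on $Q$. For $1<s<\infty$ it maps mean-zero functions in $L^s(Q)$ boundedly into
$W_0^{1,s}(Q)$. It also maps functionals on $W^{1,s'}(Q)$ that vanish on constants boundedly
into $L^s(Q)$, see \cite{GHH}. Writing $\langle\cdot\rangle$ for the mean over $Q$, put
\[
\Phi=\mathcal B\big(\zeta_Qb(\rho)-\langle\zeta_Qb(\rho)\rangle\big).
\]
Since $b(\rho_-)=0$, identity \eqref{renorm} shows that $\partial_t(\zeta_Qb(\rho))$ is the
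functional
\[
\eta\mapsto\int_Q\Big\{b\,\bu\cdot\nabla(\zeta_Q\eta)-(\rho b'-b)\zeta_Q\eta\dv\bu\Big\},
\qquad\eta\in C^1(Q).
\]
The splitting $\bu=U\be+\psi$ gives $\Phi_t=\Phi_1+\Phi_2$, where, by \eqref{w2} and the
embedding $W^{1,6/5}(Q)\subset L^2(Q)$,
\begin{equation}\label{w3}
\int_Q\big(|\Phi|+|\nabla\Phi|+|\Phi_1|\big)^s\le C_s\int_Q\varphi\quad(1<s<\infty),\qquad
\|\Phi_2\|_{L^6(Q)}\lesssim\|\psi\|_{H^1(Q)} .
\end{equation}

The excess momentum $M=\rho\bu-j\be$ solves
\begin{equation}\label{w4}
M_t+\dv N+\nabla\big(p(\rho)-p(R)\big)=\mu\Delta\psi+(\mu+\lambda)\nabla\dv\psi,
\end{equation}
where $N=\rho\bu\otimes\bu-jU\be\otimes\be$. With $f=|r-1|+\rho|\psi|$, we have
$|M|\lesssim f$ and $|N|\lesssim f+\rho|\psi|^2$. For every number $z\ge0$, \eqref{elem} and
Young's inequality give
\[
fz\le\varepsilon\cH+\rho|\psi|^2+C_\varepsilon\min\{z^2+z^6,\ (1+\rho)z^2\}.
\]
Also $\|\rho\|_{L^\gamma(Q)}\le C_K$, and so
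$\int_Q\rho|\psi|^2|\nabla\Phi|\le C_K\|\psi\|^2_{L^6(Q)}$ because $\gamma>3/2$. Together
with \eqref{w3}, these bounds yield
$\int_Q|M||\Phi|\lesssim\int_Q(\cH+\rho|\psi|^2)$ and
\begin{multline*}
\int_Q\Big\{|M||\Phi_t|+(|N|+|\nabla\psi|)|\nabla\Phi|
+|p(\rho)-p(R)|\langle\zeta_Qb\rangle\Big\}\\
\le\varepsilon\int_Q\cH+C_{K,\varepsilon}\Big(\int_Q\varphi+\|\psi\|^2_{H^1(Q)}\Big).
\end{multline*}

Test \eqref{w4} with $\chi_0\Phi$, where $\chi_0\in C_c^\infty(0,t)$, $0\le\chi_0\le1$ and
$\|\chi_0'\|_{L^1}\le2$. This is justified by translating $\Phi$ into $\Omega$ and
mollifying, since $\dv\Phi$ is bounded. Multiply by $\max_Qw$, sum over $Q$, and let
$\chi_0\uparrow1$. We obtain
\[
\int_0^t\!\!\int w\big(p(\rho)-p(R)\big)b(\rho)\le CK+C\varepsilon\int_0^t\!\!\int w\cH
+C_{K,\varepsilon}\int_0^t\Big(\int w\varphi+\|\nabla\psi\|^2\Big).
\]
Combine this with \eqref{w2} and fix $\varepsilon$ small. Then apply \eqref{w1} with a
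smaller $\varepsilon$. The lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem 2.}
By \eqref{REI}, \eqref{elem} and Lemma \ref{Llayer}(ii), for a.e. $t$,
\[
\E(t)+\mu\int_0^t\|\nabla\psi\|^2\le
Y(t):=E_0+C\delta\int_0^t\!\!\int w\big(\cH+(1+\rho)|\psi|^2\big).
\]
The function $Y$ is continuous and nondecreasing. Let $K=E_0+1$. As long as $Y(t)\le K$,
\eqref{wpsi} and Lemma \ref{Lweight} give $Y(t)\le E_0+C_K\delta$. Choose
$\delta_0\le\frac12$ with $C_K\delta_0\le\frac12$. Then $Y$ never reaches $K$, and Lemma
\ref{Lconv} applies with $\sigma=w$. \qed

\section{Stability of Rarefaction Wave}

In this section $\Sigma=\mathbb{T}^2$ and the reference state is \eqref{ref}. If the layer
is trivial we set $\omega=B=0$, and Lemma \ref{Lcoercive} is then obvious.

\begin{Lemma}\label{Lrarenergy}
Under \eqref{hyp}, for a.e. $t>0$,
\[
\E(t)+\int_0^t\Big(\|\nabla\psi\|^2+\int\omega m^2\Big)\lesssim(1+\E(0))^2 .
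\]
\end{Lemma}

\begin{proof}
We again add \eqref{REI} and \eqref{transport} with $\eta=B$, and list the terms that were
absent from \eqref{sum}.

On the left of \eqref{REI} we have $\tu_x\ge U'$ and $U'|\tr^\gamma-R^\gamma|\lesssim h$.
Hence
\[
\tu_x\big(\rho\psi_1^2+p(\rho|\tr)\big)\ge U'R^\gamma P(r)-Ch\cH .
\]
On the right of \eqref{REI},
\[
\nu\tu_{xx}-\rho f_2=\frac\omega U(r-1)+\nu Z_{2,xx}-r(\tr f_2-\nu U'').
\]
The integrand of \eqref{transport} differs from \eqref{transport2} by
\[
\varphi\big(B'(\tu-U)+BZ_{2,x}\big)
-B\Big(\varphi+\frac m4\Big)\Big\{\Big(\frac{\tr_x}\tr-\frac{R'}R\Big)\psi_1
+\frac{f_1}\tr\Big\}.
\]
By \eqref{decay} and \eqref{elem}, all new terms other than $\nu Z_{2,xx}\psi_1$ are bounded
by a constant times
\[
h\big(\cH+\rho|\psi|^2\big)+|r-1||f_1|+\rho|\psi||\tr f_2-\nu U''| .
\]
By \eqref{err}, \eqref{elem} and H\"older's inequality, the integral of this expression over
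$\Omega$ is at most $C\tau^{-5/4}(1+\E)$. So \eqref{point} and Lemma \ref{Lcoercive} give
\begin{multline}\label{final}
\E(t)+c_0\int_0^t\Big(\|\nabla\psi\|^2+\int\omega m^2\Big)\\
\le C\E(0)+C\int_0^t\tau^{-5/4}(1+\E)+\int_0^t|J|,
\qquad J:=\nu\int Z_{2,xx}\psi_1 .
\end{multline}

The term $J$ carries no factor $\rho$, and because of possible vacuum we estimate it twice.
First, an integration by parts gives
\[
|J|\le\nu\|Z_x\|\|\nabla\psi\|\le\frac{c_0}2\|\nabla\psi\|^2+C\tau^{-1}.
\]
Gronwall's inequality then yields $\E(t)\lesssim1+\E(0)+\log\tau$. Second, by \eqref{err}
and \eqref{GN},
\[
|J|\le C\tau^{-5/4}\|\psi\|\le\frac{c_0}2\|\nabla\psi\|^2+C\tau^{-5/4}(1+\E)^2 .
\]
By the logarithmic bound, the last term has time integral at most $C(1+\E(0))^2$.
Substitution into \eqref{final} proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem 3.}
By Lemmas \ref{Lrarenergy} and \ref{Lconv}, the solution converges to $(\tr,\tu)$. For
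$t\ge1$, the difference
\[
(\tr,\tu)-(\bar\rho,\bar u)=W^r(\Xi)-W^r(x_1/t)
\]
is supported in $\{x_1\le Ct\}$. It is $O(t^{-1/2})$, and its $x_1$-derivative is
$O(t^{-1})$. Therefore it tends to zero in $L^6\cap L^\infty$, and its derivative tends to
zero in $L^2$. This gives \eqref{conv}. \qed

\end{document}
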